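\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\UW}{\mathrm{UW}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\Int}{\mathrm{int}\,}
\newcommand{\Sc}{\mathcal{S}}
\def\e{\varepsilon}

\begin{document}

\title[Codimension three width]{Codimension three width under positive intermediate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. Xu asked whether uniformly positive $m$-intermediate curvature bounds the Urysohn $(m-1)$-width. In dimensions $n\geq 8$, only the case $m=n-2$ is undecided. We prove the bound in this case for complete orientable manifolds of dimension $n\geq7$ whose scalar curvature is constant or satisfies an explicit gradient bound. We also prove it when $\sec\leq\kappa$ and $\scal\geq 2\kappa+1$. The bound depends only on $n$. Both results follow from a general theorem: under uniformly positive scalar curvature, small two-spheres are the only obstruction to collapse in codimension three.
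\end{abstract}

\maketitle

\section{Introduction}

A basic theme in Riemannian geometry is that positive curvature limits the number of directions in which a manifold can be large. The model result for scalar curvature is Geroch's conjecture that $\mathbb T^n$ has no metric with $\scal>0$, proved by Schoen and Yau \cite{SY79} for $n\leq 7$ and by Gromov and Lawson \cite{GL} in general. Gromov \cite{Gromov96} proposed a metric explanation in terms of the Urysohn width $\UW_k(N)$. This is the infimum of the numbers $D$ such that $N$ maps continuously to a $k$-dimensional simplicial complex with all fibers of diameter at most $D$. He conjectured that $\UW_{n-2}(N)\leq C_n$ whenever $N^n$ is complete and $\scal\geq1$. This was recently proved by OpenAI \cite{OAI}.

To detect collapse in more than two directions, one needs a stronger curvature condition. Brendle, Hirsch and Johne \cite{BHJ} introduced the following one.

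\begin{defn}
Let $\{e_i\}_{i=1}^n$ be an orthonormal basis of a tangent space of $(N^n,g)$, and let $1\leq m\leq n-1$. The $m$-intermediate curvature is
\[
\mathcal C_m(e_1,\dots,e_m)=\sum_{p=1}^m\sum_{q=p+1}^n\sec(e_p,e_q).
\]
In particular, $\mathcal C_{n-2}(e_1,\dots,e_{n-2})=\frac12\scal-\sec(e_{n-1},e_n)$.
\end{defn}

They showed that a closed manifold $M^{n-m}\times\mathbb T^m$ has no metric with $\mathcal C_m>0$ if $n\leq7$. The corresponding splitting theorem is due to Chu, Kwong and Lee \cite{CKL} for $n\leq5$ and to Xu \cite{Xu} for $n=6$. See \cite{MWY,CH} for further obstructions in low dimensions, and \cite{Antonelli} for results under a lower Ricci bound.

It is natural to look for the metric statement behind these theorems. Xu \cite{Xu} asked whether $\mathcal C_m\geq1$ bounds $\UW_{m-1}$. The answer is yes for $m=1$ by the Bonnet--Myers theorem, and for $m=n-1$ by \cite{OAI}. Xu proved it for $m=2$ on simply connected manifolds of dimension at most $5$. His examples show that it fails for $2\leq m\leq n-3$ when $n\geq8$. In high dimensions this leaves $m=n-2$, which is the subject of our main result.

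\begin{thm}\label{main}
Let $(N^n,g)$ be complete, connected and orientable, with $n\geq7$, and let $\sigma>0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\scal>0$ and, for every orthonormal frame,
\begin{equation}\label{hyp}
\mathcal C_{n-2}(e_1,\dots,e_{n-2})\geq\sigma+\frac14\sum_{p=1}^{n-2}\big(e_p(\log\scal)\big)^2;
\end{equation}
\item[(b)] $\sec\leq\kappa$ and $\scal\geq2\kappa+\sigma$ for some constant $\kappa\geq0$.
\end{enumerate}
Then $\UW_{n-3}(N)\leq C_n/\sqrt\sigma$, where $C_n$ depends only on $n$.
\end{thm}

In particular, for these manifolds Xu's question has a positive answer when the scalar curvature is constant. No assumption is made on the fundamental group, the injectivity radius or the existence of a spin structure. The product $\mathbb S^2\times\mathbb R^{n-2}$ shows that we cannot take $\sigma=0$, and $\mathbb S^3\times\mathbb R^{n-3}$ shows that $n-3$ cannot be lowered. Theorem~\ref{main} follows from a result that assumes no curvature bound other than on $\scal$.

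\begin{thm}\label{spheres}
For $n\geq7$ there is a constant $b_n$ with the following property. Let $(N^n,g)$ be complete, connected and orientable, with $\scal>\sigma>0$, and put $R=b_n/\sqrt\sigma$. Suppose that, for some $\rho>0$, every embedded two-sphere $S\subset N$ with
\[
\mathrm{diam}_N(S)\leq4R\quad\text{and}\quad\int_S(\scal-\sigma)\,dA<8\pi
\]
is null-homotopic in its $\rho$-neighborhood. Then $\UW_{n-3}(N)\leq12R+4\rho$.
\end{thm}

We record two consequences for the universal cover $\widetilde N$ of a closed manifold. The first may be compared with the work of Chodosh, Li and Liokumovich \cite{CLL}, who proved the same statement for $n=4$.

\begin{cor}\label{cor-pi2}
Let $N^n$ be closed with $n\geq7$ and $\scal>0$. If $\pi_2(N)=0$, then $\UW_{n-3}(\widetilde N)<\infty$.
\end{cor}

The second is a splitting theorem in the spirit of \cite{CKL}, with a metric hypothesis in place of the map to $M^2\times\mathbb T^{n-2}$.

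\begin{cor}\label{cor-rigid}
Let $N^n$ be closed with $n\geq7$ and $\UW_{n-3}(\widetilde N)=\infty$. If $\scal>0$ and \eqref{hyp} holds with $\sigma=0$, then $\widetilde N$ is isometric to $(\mathbb S^2,g_S)\times\mathbb R^{n-2}$ for some positively curved metric $g_S$.
\end{cor}

We do not settle Xu's question completely, since we have not been able to remove the gradient term from \eqref{hyp}. Orientability and the restriction $n\geq7$ are used only in the topological part of the proof.

The constant $8\pi$ goes back to the area bounds of Bray, Brendle and Neves \cite{BBN} and Zhu \cite{Zhu}. See also Bi and Zhu \cite{BZ} for two-systole estimates in all dimensions. Our proof starts from the local stretching theorem of \cite{OAI}. Two further ideas come from that paper: inserting cylinders along $\mu$-bubbles, and shielding their singularities with Hardy inequalities. Its width theorem produces a continuous map to an $(n-2)$-complex, whereas we need to know the areas of the fibers. We therefore prove a different slicing result, Proposition~\ref{slicing}, which keeps a smooth metric and a gradient bound throughout. The cylinders arise from graphs that blow up, as in the work of Schoen and Yau on Jang's equation \cite{SY81}. Related weighted graphs appear in \cite{OAI2,WZ}.

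The paper is arranged as follows. Section 2 recalls the stretching theorem and derives the form of it that we use. Section 3 proves the slicing result. Section 4 contains the proofs of the statements above.

\section{Results of OpenAI and spectral lower bounds}

Let $(X,g)$ be a Riemannian manifold without boundary, not necessarily complete or connected. For $\psi\in C^\infty(X)$ and a compactly supported Lipschitz function $\eta$, put
\[
\Sc(g,\psi)=\scal-2\Delta\psi-|\nabla\psi|^2,\qquad q_g(\eta)=\int_X4|\nabla\eta|^2+\scal\,\eta^2 .
\]
We will use the identities
\begin{align}
q_g(\eta)&=\int_X\Sc(g,\psi)\eta^2+|2\nabla\eta-\eta\nabla\psi|^2,\label{ground}\\
q_g(\eta)&=q_g(\eta\cos\alpha)+q_g(\eta\sin\alpha)-4\int_X|\nabla\alpha|^2\eta^2,\label{IMS}
\end{align}
where $\alpha$ is any locally Lipschitz function.

\begin{defn}
For $V\in C^0(X)$, we write $g\succ V$ if there is a continuous function $\delta>0$ such that $q_g(\eta)\geq\int_X(V+\delta)\eta^2$ for all $\eta$.
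\end{defn}

This holds if and only if $\Sc(g,\psi)>V$ for some $\psi$. One direction is \eqref{ground}. For the other, choose a smooth $V'$ with $V<V'<V+\delta$. The exhaustion argument of \cite{FCS} gives $v>0$ with $-4\Delta v+(\scal-V')v\geq0$, and we take $\psi=2\log v$.

The following is the only result of \cite{OAI} that we use.

\begin{thm}[Local stretching, Section 3 of \cite{OAI}]\label{local-stretch}
Fix $n\geq2$ and $0<\delta<1/10$, and let $L_*=1.004$. There are $R_0,T\geq1$, depending only on $n$ and $\delta$, with the following property. Let $h_0$ be a complete metric on $N^n$, let $h\geq h_0$ be a smooth metric, and let $t\geq T$ be a smooth function. Let $A$ be compact and $B$ closed, both nonempty, with $\dist_{h_0}(A,B)\geq R_0$. Then for each $0<d<\delta$ there are smooth $h'\geq h$ and $t'\geq t$, equal to $h$ and $t$ outside a compact subset of $\{\dist_{h_0}(A,\cdot)<R_0\}$, such that $\dist_{h'}(A,B)\geq L_*R_0$ and
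\[
\Sc(h',-t')\geq\Sc(h,-t)+t'^2-t^2-\delta(\mathrm{tr}_hh_0-\mathrm{tr}_{h'}h_0)t'^2-d\,t'^2.
\]
\end{thm}

It is applied in rounds, as in \cite{OAI}. We include this step because we need to retain the pointwise value of $\scal_g$.

\begin{lma}\label{stretch}
There is a constant $a_n$ with the following property. Let $(N^n,g)$ be complete. For $i=1,2,\dots$, let $A_i$ be compact and $B_i$ closed, both nonempty, with $\dist_g(A_i,B_i)\geq R$. Suppose that the family $\{N\setminus B_i\}$ is locally finite. Then for any numbers $L_i$ there is a metric $\hat g\geq g$ with
\[
\hat g\succ\scal_g-a_nR^{-2}\quad\text{and}\quad\dist_{\hat g}(A_i,B_i)\geq L_i.
\]
\end{lma}

\begin{proof}
Fix $\delta$ with $1-(n+1)\delta\geq L_*^{-2}$, rescale so that $R=R_0$, and choose integers $k_i$ with $L_*^{k_i}R_0\geq L_i$. Starting from $(g_0,t_0)=(g,T)$, we construct increasing sequences $g_k$ and $t_k$ with
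\[
\Sc(g_k,-t_k)\geq\scal_g-T^2+L_*^{-2k}t_k^2,\qquad\dist_{g_k}(A_i,B_i)\geq L_*^{\min(k,k_i)}R_0.
\]
Given $(g_k,t_k)$, put $h_0=L_*^{-2k}g_k$. Beginning with $(h,t)=(h_0,t_k)$, apply Theorem~\ref{local-stretch} successively to the indices with $k_i>k$, taking $d=2^{-i}\delta$. Since $t$ increases, the inequality
\[
\Sc(h,-t)\geq L_*^{2k}(\scal_g-T^2)+(1-b)t^2
\]
is preserved, where $b\geq0$ is $\delta(n-\mathrm{tr}_hh_0)$ plus the sum of the values of $d$ used so far. We always have $b\leq(n+1)\delta$. The changes are locally finite, and scaling back gives $(g_{k+1},t_{k+1})$.

Each index takes part in finitely many rounds, so the sequences stabilize on compact sets. The limit satisfies the claim with $a_n=T^2R_0^2$.
\end{proof}

\section{Cylinders and slicing under $g\succ V$}

In this section $X$ has dimension $d$ and need not be complete. We identify $(X,g+du^2)$ with the graph of $u$ in $X\times\mathbb R$, and write $\Div_\psi Y=\Div Y+Y(\psi)$. We first construct very tall graphs that preserve a spectral lower bound.

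\begin{lma}\label{graph}
Let $\varphi\in C^\infty(X)$ be such that $\{|\varphi|\leq2\}$ is compact. Let $h$ be smooth on $\{|\varphi|<1\}$, with $h\to\pm\infty$ as $\varphi\to\pm1$. Suppose that $V$ and $E\geq0$ are continuous, and
\[
g\succ V+E,\qquad2|\nabla h|\leq\tfrac12h^2+E.
\]
Then there are $\psi\in C^\infty(X)$, a continuous $\delta>0$, and a smooth family of functions $u_L$, $L\geq0$, with $u_0=0$ and $du_L=0$ outside $\{|\varphi|\leq2\}$, such that:
\begin{enumerate}
\item[(i)] with respect to $g_L=g+du_L^2$,
\[
q_{g_L}(\eta)\geq\int_X(V+\delta)\eta^2+\tfrac12|2\nabla\eta-\eta\nabla\psi|^2;
\]
\item[(ii)] for $L\geq1$, we have $\pm u_L\geq L$ where $\pm\varphi\geq3/2$;
\item[(iii)] the mean curvature $H$ of the graph is bounded independently of $L$. At heights in $[-L/2,L/2]$, with $L\geq1$, the weighted mean curvature $H+\nu(\psi)$ is the restriction of an ambient function with uniform $C^k$ bounds for every $k$.
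\end{enumerate}
\end{lma}

\begin{proof}
Choose $\psi$ and $\delta$ with $\Sc(g,\psi)\geq V+E+2\delta$. Fix $\delta_*\in(0,1)$ with $\delta_*^2\leq\delta$ on $\{|\varphi|\leq2\}$.

For a function $u$, put $\omega=(1+|\nabla u|^2)^{-1/2}$, $w=\omega\nabla u$ and $p=\Div_\psi w$. The graph $\Gamma$ has unit normal $\nu=(w,-\omega)$, and $p=H+\nu(\psi)$. Let $A$ be its second fundamental form. Translating $\Gamma$ vertically gives
\begin{equation}\label{Jacobi}
\Delta_\Gamma\omega+\langle\nabla^\Gamma\psi,\nabla^\Gamma\omega\rangle+\big(|A|^2+(\Ric-\nabla^2\psi)(\nu,\nu)\big)\omega=-\omega\langle w,\nabla p\rangle.
\end{equation}
Together with the Gauss equation, this yields
\begin{equation}\label{SY}
\Sc(g+du^2,\psi+\log\omega)=\Sc(g,\psi)+|A|^2+|\nabla^\Gamma\log\omega|^2+p^2+2\langle w,\nabla p\rangle.
\end{equation}

Choose a smooth odd nondecreasing $\chi$ with $\chi(x)=x$ near $0$, $\chi=1$ near $+\infty$, and $x^2\chi'\leq\chi^2\leq x^2$. The function $h_M=M\chi(h/M)$ extends by $\pm M$ over $\{\pm\varphi\geq1\}$, and $2|\nabla h_M|\leq\frac12h_M^2+E$. Let $\theta$ be smooth and odd, with $\theta'>0$ on $(-\delta_*,\delta_*)$ and $\theta=1$ on $[\delta_*,\infty)$. Let $\beta_\ell$ be the inverse of $x\mapsto x/\Lambda+\ell\theta(x)$. The constants $M$ and $\Lambda$ will be chosen large, in this order.

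By doubling, regard a neighborhood of $\{|\varphi|\leq2\}$ as part of a closed manifold, and extend $g,\psi,h_M$. On that manifold we solve
\begin{equation}\label{PDE}
\Div_\psi w=\beta_\ell(u)-a\,h_M
\end{equation}
along the path on which $a$ first goes from $0$ to $1$ with $\ell=0$, and then $\ell$ goes from $0$ to $\infty$ with $a=1$. The maximum principle gives $|\beta_\ell(u)|\leq M$. Since $\inf\beta_\ell'>0$, evaluating \eqref{Jacobi} at a minimum of $\omega$ bounds $|\nabla u|$, locally uniformly in $\ell$. The continuity method \cite{GT} gives a unique smooth solution, depending smoothly on $(a,\ell)$. It satisfies
\[
p^2+2\langle w,\nabla p\rangle\geq p^2+2\beta_\ell'(u)|w|^2-2|w||\nabla h_M|.
\]
Where $\beta_\ell'(u)=\Lambda$, the right side is at least $-|\nabla h_M|^2/(2\Lambda)\geq-\delta_*^2$. Elsewhere $a=1$ and $|\beta_\ell(u)|\leq\delta_*$, so $p^2\geq\frac12h_M^2-\delta_*^2$ and the right side is at least $-E-\delta_*^2$. By \eqref{SY}, on $\{|\varphi|\leq2\}$ we have
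\begin{equation}\label{gain}
\Sc(g+du^2,\psi+\log\omega)\geq V+\delta+|\nabla^\Gamma\log\omega|^2.
\end{equation}

It remains to cut off $u$. Consider balls $B(x_0,r_0)$ of a small fixed radius near $\{3/2\leq|\varphi|\leq2\}$, so that $h_M=\pm M$ on them, and put $r=\dist(x_0,\cdot)$. The graphs of $\pm(r_0^2-r^2)^{-1}$ have weighted mean curvature bounded by a constant $C_0$ independent of $M,\Lambda,a,\ell$. Comparison with their vertical translates gives $|p(x_0)|\leq C_0$.

Fix $M>C_0+1$, and let $z_\pm=\beta_\ell^{-1}(\pm aM)$. In this region $\beta_\ell$ is then linear between $u$ and $z_\pm$, so $p=\Lambda(u-z_\pm)$. Moreover, $\pm u\geq\ell$ when $a=1$. For a small $c>0$, the barriers
\[
z_\pm+C_0\Lambda^{-1}e^{c\sqrt\Lambda(r^2-r_0^2)},\qquad z_\pm-C_0\Lambda^{-1}e^{c\sqrt\Lambda(r^2-r_0^2)}
\]
show that $u-z_\pm$ is exponentially small in $\sqrt\Lambda$. The interior gradient estimate \cite{Korevaar} is uniform in $\Lambda$, because $p$ is bounded and is an increasing function of the height alone. Schauder estimates lose only powers of $\Lambda$. Hence $u-z_\pm\to0$ in $C^3$ on $\{3/2\leq\pm\varphi\leq2\}$ as $\Lambda\to\infty$, uniformly in $(a,\ell)$.

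For large $\Lambda$ we can therefore interpolate there between $u$ and $z_\pm$, and extend by $z_\pm$, so that \eqref{gain} holds on all of $X$. Parametrize the path smoothly by $L$, with $(a,\ell)=(1,L)$ for $L\geq1$. Then (ii) holds, and (iii) follows from \eqref{PDE}. Finally, (i) follows from \eqref{ground}, \eqref{gain} and the inequality $|Y|^2+|Y'-Y|^2\geq\frac12|Y'|^2$.
\end{proof}

The middle parts of these graphs converge to a cylinder, whose cross-section may be singular.

\begin{lma}\label{cylinder}
Suppose $d\geq2$. There are a sequence $L\to\infty$ and numbers $|z_L|\leq L/4$ such that the graphs $\Gamma_L$ of $u_L-z_L$ converge, locally in the Hausdorff sense, to $\Sigma\times\mathbb R$. Here $\Sigma\subset\{|\varphi|\leq3/2\}$ is compact and possibly empty.

There is a closed set $Z\subset\Sigma$ such that $\Sigma^\circ=\Sigma\setminus Z$ is a smooth hypersurface, and the convergence is smooth with multiplicity one near compact subsets of $\Sigma^\circ\times\mathbb R$. If $d\leq7$, then $Z=\emptyset$. If $d\geq8$ and $0<t\leq r\leq1$, a $t$-separated subset of $Z\cap B(x,r)$ has at most $C(r/t)^{d-31/4}$ points.
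\end{lma}

\begin{proof}
The vertically invariant extension of $\nu$ has bounded divergence. The subgraphs are therefore almost minimizers of perimeter with uniform constants, and the standard compactness and regularity theory applies \cite{Maggi}. By the pigeonhole principle, we can choose $z_L$ so that $\{|u_L-z_L|\leq\sqrt L\}$ has $g$-volume $O(L^{-1/2})$. Any limit is then vertically invariant, and its cross-section is an almost minimizer in $X$. At regular points, Lemma~\ref{graph}(iii) improves $C^{1,\alpha}$ convergence to smooth convergence.

The last assertion is a standard consequence of compactness. Put $a=d-31/4>d-8$. We claim that there is $\theta>0$ such that, for $x\in Z$ and small $r$, the set $Z\cap\overline B(x,r)$ is covered by balls centered on $Z$ with radii $r_i\in[\theta r,r/2]$ and $\sum r_i^a\leq r^a$. Otherwise, a sequence of counterexamples rescales to a minimizing boundary in $\mathbb R^d$. Its singular set has zero $\mathcal H^a$-measure, so its part in the closed unit ball has a finite open cover with arbitrarily small $\sum r_i^a$. Upper semicontinuity of singular sets gives a contradiction.

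Now iterate the claim, stopping at a ball when its radius first falls below $t/2$. This gives a cover by at most $(2r/\theta t)^a$ balls of radius less than $t/2$.
\end{proof}

From now on, $r=\dist_g(\cdot,Z)$. We set $r^{-2}=0$ if $Z=\emptyset$.

\begin{lma}\label{Hardy}
If $Z\neq\emptyset$, there are $r_0,c_0,C>0$ and a smooth function $\varrho$ on $\{0<r<r_0\}$, with $C^{-1}\leq r\varrho\leq C$ and $|\nabla\varrho|\leq C\varrho^2$, such that
\[
\int_Y|\nabla^Y\eta|^2\geq\int_Y\big(4|\nabla^Y\log\varrho|^2+c_0r^{-2}\big)\eta^2.
\]
Here $Y$ is $\Sigma^\circ$ or any $\Gamma_L$, and $\eta$ has compact support in $Y\cap\{r<r_0\}$.
\end{lma}

\begin{proof}
Put $b=d-13/4$, and let $d_p$ be the distance from $p\in Z$. On a hypersurface of $X\times\mathbb R$, the tangential trace of $g$ is at least $d-1$. If its mean curvature is bounded, it follows that near $p$
\begin{equation}\label{super}
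\Delta_Y(d_p^2+t^2)^{-b/2}\leq b\,(d_p^2+t^2)^{-b/2-1}\big(-\tfrac14+Cd_p\big).
\end{equation}
This applies to $\Gamma_L$ and to $\Sigma^\circ\times\mathbb R$, hence also to $\Sigma^\circ$.

Let $Z_k$ be a maximal $2^{-k}$-separated subset of $Z$. Fix a cutoff $\zeta$, equal to $1$ near $0$, whose support is so small that $Cd_p\leq1/8$ there. Define
\[
v=\sum_{k\geq1}\sum_{p\in Z_k}2^{-k(b-4)}\zeta(d_p)(d_p^2+4^{-k})^{-b/2}.
\]
By Lemma~\ref{cylinder} and summation over dyadic annuli, the $k$-th inner sum is at most $C2^{-k/2}\max(r,2^{-k})^{-9/2}$. Hence $v\leq Cr^{-4}$, and in the same way $|\nabla v|\leq Cr^{-5}$. The terms containing derivatives of $\zeta$ have a bounded sum. A single term with $2^{-k}$ and $d_p$ comparable to $r$, together with \eqref{super}, gives $v\geq cr^{-4}$ and $\Delta_Yv\leq-cr^{-6}$ for small $r$. Set $\varrho=v^{1/4}$. The claim follows from
\[
\int_Y|\nabla^Y\eta|^2\geq\int_Y-\frac{\Delta_Y\sqrt v}{\sqrt v}\,\eta^2=\int_Y\Big(\frac14|\nabla^Y\log v|^2-\frac{\Delta_Yv}{2v}\Big)\eta^2.
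\]
If the support of $\eta$ meets $\{r=0\}$, apply this to the large partial sums of $v$, which are smooth and superharmonic on $Y\cap\{r<r_0\}$, and use Fatou's lemma.
\end{proof}

We can now prove the slicing result. Fix a continuous function $V>0$ on $X$ and an open set $U\subset X$, and let $Q=[-1,1]^j$. Consider a metric $g$ on $X$, a smooth function $s>0$ on $X$, and a smooth map $f:U\to\mathbb R^j$ for which $K=f^{-1}(Q)$ is compact. We call $(g,f,s)$ \emph{$\e$-admissible} if
\[
g\succ V+s^2\ \text{ on }X,\qquad|df|+|d\log s|\leq\e s\ \text{ on }K.
\]

\begin{prop}\label{slicing}
Let $d\geq1$ and $j\geq\max(d-2,0)$. There are $\e_0,c,C>0$, depending only on $d$ and $j$, with the following property. Every $\e$-admissible triple $(g,f,s)$ with $0<\e\leq\e_0$ is the initial point of a smooth path $(g_\tau,f_\tau,s_\tau)$, $\tau\in[0,1]$, of $C\e$-admissible triples. The path is constant outside a compact subset of $f^{-1}(\Int Q)$, and $g_\tau\geq g$, $s_\tau\geq cs$, $f_\tau(K)\subset Q$. Moreover:
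\begin{enumerate}
\item[(a)] if $j\geq d-1$, then $f_1$ misses a cube of side $c$ in $Q$;
\item[(b)] if $j=d-2$, then $f_1$ has a regular value $y\in\Int Q$ such that each component $S$ of $f_1^{-1}(y)$ satisfies $\int_SV\,dA_g<4\pi\chi(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $d$. In the two initial cases the constant path works.

If $(d,j)=(2,0)$, then $U$ is a union of closed components of $X$. Testing $g\succ V$ with the function $1$ on a component gives (b).

If $d=1$, the same test shows that $X$ has no closed component. This settles $j=0$. For $j\geq1$, suppose that $f$ takes a value in $\frac12Q$. Then $K$ contains an arc with $\int s\geq1/(2\e)$. Choose $\psi$ with $-2\psi''-\psi'^2>s^2$. On this arc, $y=-\psi'/s$ satisfies $y'\geq\frac s4(1+y^2)$ if $\e\leq1/2$. Hence $\int s\leq4\pi$, which is impossible for small $\e$.

Now let $d\geq2$ and $j\geq1$. Write $f=(f^1,f')$ and $Q=[-1,1]\times Q'$. Below, constants multiplying $\e$ depend only on $d$ and $j$. All other constants may depend on the data.

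\medskip
\noindent\textbf{Step 1: Inserting a cylinder.}
Fix $\varphi_0\in C^\infty(\mathbb R^j)$ equal to $16y^1$ on $\frac12Q$ and to $-3$ outside $\frac34Q$. Let $\varphi=\varphi_0\circ f$, extended by $-3$ to $X$. Using a fixed cutoff composed with $f$, lower $s$ to $s/2$ over $\frac34Q$, leaving it unchanged near and outside $\partial Q$. Call the result $s$ again. Then $g\succ V+s^2+E$, where $E\geq0$ and $E=3s^2$ on $\{|\varphi|\leq2\}$.

The function $h=s\tan(\pi\varphi/2)$ satisfies $|\nabla h|\leq C\e(h^2+s^2)$. For small $\e$, Lemma~\ref{graph} applies with $V+s^2$ in place of $V$. It gives a path of $C\e$-admissible triples $(g_L,f,s)$. Let $\Gamma_L$, $\Sigma$ and $Z$ be as in Lemma~\ref{cylinder}.

On $K$, the norm $|d\psi|_{g_L}$ is bounded independently of $L$. Thus $\frac\delta2\eta^2+\frac12|2\nabla\eta-\eta\nabla\psi|^2$ dominates a fixed multiple of $\eta^2+|\nabla\eta|^2$ there. By Lemmas~\ref{graph}(i) and \ref{Hardy},
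\begin{equation}\label{room}
q_{g_L}(\eta)\geq\int_X\big(V+s^2+\tfrac\delta2+3\vartheta\mathbf 1_K\big)\eta^2,\qquad\vartheta=\delta_0(1+r^{-2}),
\end{equation}
for some $\delta_0>0$ independent of $L$. If $Z\neq\emptyset$, we also require $\delta_0\leq c_0/10$.

Test \eqref{room} and Lemma~\ref{graph}(i) with a function on $\Sigma^\circ$ times a cutoff in the height. Let $L\to\infty$, and then let the length of the cutoff tend to infinity. For $\eta$ compactly supported in $\Sigma^\circ$, we obtain
\begin{equation}\label{wall}
q_{g_\Sigma}(\eta)\geq\int_{\Sigma^\circ}(V+s^2+3\vartheta)\eta^2,\qquad q_{g_\Sigma}(\eta)\geq\int_{\Sigma^\circ}\tfrac32|\nabla\eta|^2-C\eta^2.
\end{equation}

\medskip
\noindent\textbf{Step 2: Moving the image of the singular set.}
This step is omitted if $Z=\emptyset$. Since $d-31/4<j-1$, the compact set $f'(Z)$ has measure zero. Hence there is an isotopy $\Phi_\theta$, $\theta\in[0,1]$, of $\mathbb R^{j-1}$, supported in $\frac18Q'$, with $\Phi_0=\mathrm{id}$ and
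\[
\Phi_1(f'(Z))\cap\tfrac1{16}Q'=\emptyset.
\]
Let $s_*\geq1$ bound the Lipschitz constants of all $\Phi_\theta$. Choose $r_1>0$ so that $\{r\leq r_1\}\subset K$ and $s_*^2s^2\leq\vartheta$ on this set.

Choose a function $\alpha$ of $\log r$, equal to $0$ for $r\leq r_2$ and to $\pi/2$ for $r\geq r_3$, with $4|\nabla\alpha|^2\leq\vartheta/2$. Here $r_3<\min(r_0,r_1)$ is small and $r_2\ll r_3$. Apply the first inequality in \eqref{wall} to $\eta\sin\alpha$, and the second one, with Lemma~\ref{Hardy}, to $\eta\cos\alpha$. By \eqref{IMS},
\[
g_\Sigma\succ V+s^2+2\vartheta+\tilde E,\qquad\tilde E=\cos^2\alpha\,\big(4|\nabla^\Sigma\log\varrho|^2+c_0r^{-2}\big).
\]

On $\Sigma^\circ$, put $\tilde\varphi=\e_1(\log\varrho-b_1)$, modified below the value $-3$ so that it is constant away from $Z$. For $\tilde h=\varrho\tan(\pi\tilde\varphi/2)$ we have
\[
2|\nabla^\Sigma\tilde h|\leq\tfrac14\tilde h^2+4|\nabla^\Sigma\log\varrho|^2+C\e_1(\varrho^2+\tilde h^2).
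\]
Take $\e_1$ small, and then $b_1$ so large that $\{\tilde\varphi\geq-3\}\subset\{r<r_2\}$. The right side is then at most $\frac12\tilde h^2+\tilde E$. Lemma~\ref{graph} on $\Sigma^\circ$ gives a compactly supported path of metrics from $g_\Sigma$ to $\tilde g=g_\Sigma+dv^2$, all satisfying $\succ V+s^2+2\vartheta$. Here $v\geq L'$ near $Z$ and $v\leq-L'$ on $\{r\geq r_2\}$, with $L'$ as large as we wish.

Let $\theta_1,\theta_2$ be fixed smooth functions of $v/L'$ that increase from $0$ to $1$ on $\{-L'/2\leq v\leq0\}$ and $\{0\leq v\leq L'/2\}$, respectively. Put
\[
\tilde s=s_*^{\theta_1}s,\qquad\tilde f=\Phi_{\theta_2}\circ f'.
\]
Then $\tilde s^2\leq s^2+\vartheta$, so $\tilde g\succ V+\vartheta+\tilde s^2$. Also $\tilde s=s_*s$ wherever $\theta_2>0$. Hence $|d\tilde f|+|d\log\tilde s|\leq C\e\tilde s$ with respect to $\tilde g$, once $L'$ is large. The same bounds hold along the path that first changes the metric, then turns on $\theta_1$, and then turns on $\theta_2$. By the choice of $\Phi_1$, the set $\tilde f^{-1}(\frac1{16}Q')$ is compact in $\Sigma^\circ$.

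\medskip
\noindent\textbf{Step 3: Induction.}
Apply the induction hypothesis to $(\tilde g,16\tilde f,\tilde s)$ on $\Sigma^\circ$, with $V+\vartheta$ in place of $V$. If $Z=\emptyset$, use $(g_\Sigma,16f',s)$. Concatenating the paths gives a smooth path $(\gamma_\tau,F_\tau,\bar s_\tau)$ starting at $(g_\Sigma,f',s)$, with $\gamma_\tau\geq g_\Sigma$, $\bar s_\tau\geq cs$, and
\begin{equation}\label{path}
\gamma_\tau\succ V+\vartheta+\bar s_\tau^2,\qquad|dF_\tau|+|d\log\bar s_\tau|\leq C\e\bar s_\tau\quad\text{on }\Sigma^\circ.
\end{equation}
Wherever $F_\tau\neq f'$, both values lie in $\frac18Q'$. For some $r_4<r_1/2$, on $\{r\leq2r_4\}$ we have
\begin{equation}\label{nearZ}
\gamma_\tau=g_\Sigma,\qquad\bar s_\tau=s_*^{a(\tau)}s,\qquad F_\tau=\Phi_{b(\tau)}\circ f',
\end{equation}
where $a,b\in[0,1]$ and $b(\tau)=0$ unless $a(\tau)=1$.

The last two formulas in \eqref{nearZ} make sense on a neighborhood of $\Sigma$ in $X$. On $\Sigma^\circ$ they differ from $\bar s_\tau$ and $F_\tau$ by compactly supported functions. Extending these differences by the nearest point projection $\pi$, we extend $\bar s_\tau$ and $F_\tau$ smoothly to a neighborhood of $\Sigma$.

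\medskip
\noindent\textbf{Step 4: Transplanting the path to the cylinder.}
Let $t=u_L-z_L$ be the height on $\Gamma_L\cong X$. We take $T$ large, and then $L$ large. Choose cutoffs $\xi$ and $\zeta$, with $\xi=1$ on $[-1,1]$ and supported in $(-2,2)$, and with $\zeta=1$ on $\frac14Q$ and supported in $\frac12Q$. Let $\chi_0$ be smooth and nondecreasing, with $\chi_0(x)=x$ for $|x|\leq1/2$ and $\chi_0(x)=\pm1$ for $\pm x\geq2$. For $\lambda\in[0,1]$, put $\tau=\lambda\xi(t/T)$ and
\begin{gather*}
G=g_L+\pi^*(\gamma_\tau-g_\Sigma),\qquad\hat s=\bar s_\tau,\\
\hat f=\Big(\big(1-\lambda\zeta(f)\big)f^1+\tfrac14\lambda\zeta(f)\chi_0(t/T),\ F_\tau\Big).
\end{gather*}
Where $|t|\geq2T$, we read $G=g_L$, $\hat s=s$ and $F_\tau=f'$. These objects are well defined for large $L$, since $\{|t|\leq3T\}$ is then close to $\Sigma$. As $\lambda$ varies, they form a path starting at $(g_L,f,s)$. It has the required support, and $G\geq g$, $\hat s\geq cs$ and $\hat f(K)\subset Q$.

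As $L\to\infty$, the metric $G$ converges smoothly to $\gamma_{\tau(t)}+dt^2$ on compact subsets of $\Sigma^\circ\times\mathbb R$. Derivatives in $t$ are $O(1/T)$. Using \eqref{path} away from $Z$ and \eqref{nearZ} near $Z$, we get $|d\hat f|+|d\log\hat s|\leq C\e\hat s$ on $K$.

To prove the spectral bound, take $\alpha=\max(\alpha_1(r),\alpha_2(t))$. Here $\alpha_1$ equals $\pi/2$ near $Z$ and $0$ for $r\geq r_4$, while $\alpha_2$ equals $0$ for $|t|\leq2T$ and $\pi/2$ for $|t|\geq3T$. If $Z=\emptyset$, take $\alpha_1=0$. With a logarithmic cutoff $\alpha_1$ and large $T$, we have $4|\nabla\alpha|^2\leq\frac14\vartheta\mathbf 1_K$.

On the support of $\eta\sin\alpha$ we have $G=g_L$ and $\hat s^2\leq s^2+\vartheta\mathbf 1_K$. So \eqref{room} gives
\[
q_G(\eta\sin\alpha)\geq\int\big(V+\hat s^2+\tfrac\delta2+2\vartheta\mathbf 1_K\big)\eta^2\sin^2\alpha.
\]
The support of $\eta\cos\alpha$ lies over a fixed compact part of $\Sigma^\circ\times\mathbb R$. The scalar curvature of $\gamma_{\tau(t)}+dt^2$ is $\scal(\gamma_{\tau(t)})+O(T^{-2})$. Integrating \eqref{path} over the slices and using smooth convergence, we get
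\[
q_G(\eta\cos\alpha)\geq\int\big(V+\hat s^2+\tfrac\vartheta2\big)\eta^2\cos^2\alpha.
\]
All these estimates are uniform in $\lambda$. By \eqref{IMS}, $G\succ V+\hat s^2$.

\medskip
\noindent\textbf{Step 5: The fibers.}
Let $\lambda=1$, and suppose that $\hat f(x)\in\frac1{16}Q$. Then $f'(x)\in\Int\frac14Q'$. We claim that $|f^1(x)|<1/4$. If not, then either $\zeta(f(x))=0$, or $\chi_0(t/T)$ equals the sign of $f^1(x)$ by Lemma~\ref{graph}(ii). In both cases $|\hat f^1(x)|\geq1/4$, a contradiction. It follows that $|t|\leq T/4$, and that near $x$
\[
\hat f=\big(t/(4T),F_1\big).
\]

In case (a), $F_1(\Sigma)$ misses a cube of definite size in $\frac1{16}Q'$. Hence $\hat f$ misses a cube of definite size when $L$ is large.

In case (b), let $y'$ be the regular value of $F_1$ given by induction. Its fiber is compact in $\Sigma^\circ$. For large $L$, the point $(0,y')$ is a regular value of $\hat f$, and each component of its fiber is smoothly close to a component of $F_1^{-1}(y')\subset\Sigma^\circ$. The strict inequality in (b) therefore persists.
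\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{spheres} and Corollaries \ref{cor-pi2}, \ref{cor-rigid}}

With the slicing result in hand, we first prove the general theorem.

\begin{proof}[Proof of Theorem~\ref{spheres}]
Let $b_n=2\sqrt{a_n}$, so that $a_nR^{-2}=\sigma/4$. Take a maximal $R$-separated set $\{x_i\}$, and put $A_i=\overline B(x_i,R)$ and $B_i=N\setminus B(x_i,2R)$. We may assume that every $B_i$ is nonempty, since otherwise $\mathrm{diam}\,N\leq4R$. Let $P$ be the nerve of the locally finite cover $\{B(x_i,2R)\}$, with standard Euclidean simplices. For a simplex $e$, let $O_e$ be the intersection of the corresponding balls.

Let $\hat g$ be given by Lemma~\ref{stretch}, for numbers $L_i$ to be chosen. Normalizing the functions $\max(1-\dist_{\hat g}(A_i,\cdot)/L_i,0)$ gives a map $F:N\to P$ such that:
\begin{equation}\label{carrier}
\text{if $i$ is a vertex of the open simplex containing $F(x)$, then }\dist_g(x,x_i)<2R.
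\end{equation}
With $V=\scal_g-\sigma>0$ and $s=\sqrt{\sigma/2}$, we have $\hat g\succ V+s^2$.

\medskip
\noindent\textbf{Step 1: Compression to the $(n-2)$-skeleton.}
Enumerate the simplices of dimension at least $n-2$, so that each comes after the finitely many simplices properly containing it. We treat them in this order, modifying $(\hat g,F,s)$.

When we reach $e$, of dimension $j$, the map $F$ misses the interiors of all simplices properly containing $e$. Hence $U_e=F^{-1}(\Int e)$ is an open subset of $O_e$. Identify a fixed cube in $\Int e$ with $[-1,1]^j$. Smooth $F$ over a neighborhood of this cube, at most doubling its gradient bound, and apply Proposition~\ref{slicing} with $X=N$.
\begin{itemize}
\item If $j\geq n-1$, the new map misses a cube of definite size. Compose it with radial projection from the center of that cube onto $\partial e$.
\item If $j=n-2$, record the regular value $y_e$ given by the proposition.
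\end{itemize}
Each step changes the data only in $U_e$. It preserves \eqref{carrier}, the inequality $\hat g\geq g$, and the relation $\hat g\succ V+s^2$. It multiplies the upper bound for $(|dF|+|d\log s|)/s$ on $U_e$ by a constant depending only on $n$ and $j$.

We must check that the proposition applies at every step. A point of $U_e$ can have been affected only by the steps for simplices containing $e$. By descending induction over these finitely many simplices, the bound on $U_e$ at the step for $e$ is at most a combinatorial constant times the initial bound on $O_e$. The initial bound tends to zero as the $L_i$ with $B(x_i,2R)\cap O_e\neq\emptyset$ tend to infinity. Each $L_i$ is therefore subject to finitely many lower bounds, all known in advance, and we choose it accordingly.

The process is locally finite. It ends with a continuous map $F:N\to P^{(n-2)}$ satisfying \eqref{carrier}. Later steps do not affect the fiber over $y_e$. Each component $S_a$ of these fibers has diameter at most $4R$, and
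\[
0<\int_{S_a}(\scal_g-\sigma)\,dA_g<4\pi\chi(S_a).
\]
Its normal bundle is trivial and $N$ is orientable, so $S_a$ is orientable. Hence it is a sphere, and by assumption it is null-homotopic in its $\rho$-neighborhood.

\medskip
\noindent\textbf{Step 2: Removing the spheres.}
The spheres $S_a$ are disjoint, and their $\rho$-neighborhoods form a locally finite family. Since $n\geq7$, general position shows that they bound pairwise disjoint embedded three-discs in these neighborhoods. Thicken the discs to disjoint closed $n$-balls $D_a$, so that $S_a$ is an unknotted sphere in the interior of $D_a$.

Let $p:P^{(n-2)}\setminus\{y_e\}_e\to P^{(n-3)}$ be radial projection. Let $Y_a$ be the $(n-3)$-skeleton of the full simplex on the finite set $\{i:\dist_g(x_i,D_a)\leq2R\}$. Then $p\circ F$ maps $D_a\setminus S_a$ to $Y_a$. This complex is $(n-4)$-connected, so $\pi_3(Y_a)=0$.

We claim that $p\circ F|_{\partial D_a}$ is null-homotopic in $Y_a$. The sphere $S_a$ has a tubular neighborhood $\mathbb S^2\times D^{n-2}$ on which $F$ is projection to the second factor. Replace this neighborhood by $D^3\times\mathbb S^{n-3}$. The map $p\circ F$ extends over the result, being constant on each copy of $D^3$.

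Since $S_a$ is unknotted and $\pi_2(O(n-2))=0$, this surgery turns $D_a$ into $\mathbb S^3\times\mathbb S^{n-3}$ with an open ball removed. That manifold deformation retracts to $\mathbb S^3\vee\mathbb S^{n-3}$, and its boundary represents the Whitehead product of the two spheres. The image of this product vanishes because $\pi_3(Y_a)=0$. This proves the claim.

We can now keep $p\circ F$ outside the balls, and extend it over each $D_a$ by a map to $Y_a$. This gives a continuous map from $N$ to $P^{(n-3)}\cup\bigcup_aY_a$, a complex of dimension at most $n-3$. If $i$ is a vertex of the open simplex containing the image of $x$, then $\dist_g(x,x_i)\leq6R+2\rho$. So every fiber has diameter at most $12R+4\rho$.
\end{proof}

The curvature assumptions of Theorem~\ref{main} enter through the next lemma. For a two-plane $\Pi$, let $\nabla^\perp$ denote the component of the gradient orthogonal to $\Pi$.

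\begin{lma}\label{contract}
Let $(N,g)$ be complete. Suppose that $W>0$ is smooth and that, for every two-plane $\Pi$,
\begin{equation}\label{W}
W\geq2\sec(\Pi)+\tfrac12|\nabla^\perp\log W|^2.
\end{equation}
Then every embedded sphere $S$ with $\int_S(W+8\rho^{-2})\,dA<8\pi$ is null-homotopic in its $\rho$-neighborhood.
\end{lma}

\begin{proof}
Choose a smooth $w\geq0$, compactly supported in the $\rho$-neighborhood, with $|\nabla w|\leq1$ and $w\geq\rho/2$ on $S$. Let $\Omega$ be a compact smooth domain in this neighborhood whose interior contains the support of $w$. Put $\Theta=2(w+\e)^{-2}$ and $\widehat W=W+\Theta$. We have $\frac12|\nabla\log\Theta|^2\leq\Theta$. Since $\nabla\log\widehat W$ is a convex combination of $\nabla\log W$ and $\nabla\log\Theta$, the function $\widehat W$ also satisfies \eqref{W}.

In a collar of $\partial\Omega$ on which $w=0$, modify $g$ and $W$, independently of $\e$, so that they extend smoothly to the double of $\Omega$. There $\widehat W\geq2\e^{-2}$, while the right side of \eqref{W} for $\widehat W$ stays bounded. So for small $\e$, the function $\widehat W$ satisfies \eqref{W} on the whole double. In the metric $\widehat Wg$, the area of $S$ is less than $8\pi$.

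Suppose that $S$ is not null-homotopic in the double. Minimizing the $\alpha$-energy of Sacks and Uhlenbeck \cite{SU} in its homotopy class gives, as a limit or as a bubble, a nonconstant branched minimal sphere $S'$ for $\widehat Wg$ with area less than $8\pi$. Its mean curvature vector with respect to $g$ is $H=\nabla^\perp\log\widehat W$. The Gauss equation and the Gauss--Bonnet formula with branch points give
\[
8\pi\leq\int_{S'}\Big(2\sec(TS')+\tfrac12|H|^2\Big)dA_g\leq\int_{S'}\widehat W\,dA_g<8\pi,
\]
a contradiction. Hence $S$ is null-homotopic in the double, which retracts onto $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We find a function $W$ satisfying \eqref{W} with $0<W\leq\scal-\mu$, where $\mu=\sigma/(4n^2)$. In case (b), take $W=2\kappa+\sigma/2$.

In case (a), put $J=\frac12|\nabla^\perp\log\scal|^2$. The hypothesis reads
\[
\scal\geq2\sigma+2\sec(\Pi)+J.
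\]
Some plane at each point has positive curvature, so $\scal\geq2\sigma$. All sectional curvatures are at most $\scal/2$, and their sum over the coordinate planes of a frame is $\scal/2$. Hence $\sec\geq-\frac{n^2}4\scal$, and so $J\leq n^2\scal$. For $W=\scal-\mu$ we obtain
\[
\tfrac12|\nabla^\perp\log W|^2=J(1-\mu/\scal)^{-2}\leq J+6n^2\mu.
\]
Since $(6n^2+1)\mu\leq2\sigma$, this gives \eqref{W}.

In both cases, put $\rho=4/\sqrt\mu$. Then $W+8\rho^{-2}\leq\scal-\mu/2$. By Lemma~\ref{contract}, Theorem~\ref{spheres} applies with $\mu/2$ in place of $\sigma$, and gives $\UW_{n-3}(N)\leq C_n/\sqrt\sigma$.
\end{proof}

On the universal cover of a closed manifold, the bound on the size of null-homotopies is automatic.

\begin{proof}[Proof of Corollary~\ref{cor-pi2}]
We prove more generally that $\UW_{n-3}(\widetilde N)<\infty$ if
\begin{equation}\label{large}
\inf\Big\{\int_S\scal\,dA:\ S\subset\widetilde N\text{ an embedded non-contractible sphere}\Big\}>8\pi.
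\end{equation}
This includes the case $\pi_2(N)=0$, where the infimum is $+\infty$. For small $\sigma>0$, every sphere in the hypothesis of Theorem~\ref{spheres} is then contractible in $\widetilde N$. After a deck transformation, it lies in a fixed compact connected smooth domain $\Omega_1$.

By finite generation, there are compact connected smooth domains $\Omega_1\subset\Omega_2\subset\Omega_3$ such that the kernel of $H_2(\Omega_1)\to H_2(\widetilde N)$ dies in $\Omega_2$, and $\pi_1(\Omega_2)\to\pi_1(\Omega_3)$ is trivial. The inclusion $\Omega_2\to\Omega_3$ factors through a simply connected complex obtained by attaching two-cells. By the Hurewicz theorem, our sphere is contractible in that complex, and hence in $\Omega_3$. Theorem~\ref{spheres} applies to $\widetilde N$ with any $\rho>\mathrm{diam}\,\Omega_3$.
\end{proof}

Rigidity now follows from a variation of the metric.

\begin{proof}[Proof of Corollary~\ref{cor-rigid}]
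By Lemma~\ref{contract}, with $W=\scal$ and $\rho\to\infty$, the infimum in \eqref{large} is at least $8\pi$. We claim that $\Ric\geq0$. If not, there is a smooth symmetric tensor $k\geq0$ on $N$ with $\int_N\langle\Ric,k\rangle<0$. The linearization $D\scal(k)$ then has average $c>0$. Solve $2(n-1)\Delta\phi=D\scal(k)-c$, and put $g_t=e^{2t\phi}(g+tk)$. Then
\[
e^{2t\phi}\scal(g_t)=\scal(g)+ct+O(t^2).
\]
Since $g+tk\geq g$, there is $c'>0$ such that, for small $t>0$,
\[
\scal(g_t)\,dA_{g_t}\geq(1+c't)\,\scal(g)\,dA_g
\]
on every surface. Thus $g_t$ satisfies \eqref{large}. As $g_t$ and $g$ are bi-Lipschitz equivalent, this contradicts $\UW_{n-3}(\widetilde N)=\infty$.

By the Cheeger--Gromoll theorem \cite{CG}, $\widetilde N=Y\times\mathbb R^j$ with $Y$ compact and simply connected. The width assumption gives $j\geq n-2$, and $\scal>0$ gives $\dim Y\geq2$. So $Y$ is a positively curved two-sphere.
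\end{proof}

\end{document}
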